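# One Isolated Check Suffices: Blindness and Failure of Message-Passing Decoding for the Toric Code

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du Crest, Mhalla and Savin proved that min-sum (MS) decoding of the toric code is locally blind when all unsatisfied checks are pairwise at distance at least 5, and conjectured the same for normalized min-sum (NMS). We remove the global hypothesis: MS is locally blind at any unsatisfied check that lies at distance at least 5 from the others, however the others are arranged. The constant 5 is optimal. We also prove the NMS conjecture for every normalization factor, and show that for NMS a single check at distance at least 7 from the others is enough. Finally, for a class of decoders that includes belief propagation (BP), a qubit with an endpoint at distance at least 4 from the syndrome is never flipped. Consequently, at every fixed physical error rate, the probability that MS, NMS or BP ever finds an error matching the syndrome is exponentially small in the number of qubits.

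## I. Introduction

Message-passing decoders are fast and local, but they perform poorly on degenerate quantum codes [2], and in particular on the toric code [3]. Simulations show no threshold for plain belief propagation (BP) on this code [4], and they show BP failing on error strings of small constant length [5, Appendix B]. Successful decoders therefore add post-processing [4], [6], or change the graph on which messages are exchanged [7], [8].

Du Crest, Mhalla and Savin [1] gave a rigorous account of this behavior for the min-sum (MS) decoder. Let $c$ be an unsatisfied check of a syndrome $\mathbf s$, and let $\mathbf s^c$ be the fake syndrome whose only unsatisfied check is $c$. They call a decoder *locally blind* in the neighborhood of $c$ if the inputs $\mathbf s$ and $\mathbf s^c$ produce the same *a posteriori* values on the qubits of $c$, at every iteration. Their main theorem states that MS is locally blind when **all** unsatisfied checks are pairwise at distance at least 5. They conjecture the same for normalized MS (NMS) with any normalization factor, and report numerical evidence that BP also fails on these syndromes.

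That hypothesis constrains the whole syndrome. One isolated qubit error anywhere on the torus violates it, so at a fixed error rate it holds with exponentially small probability. Related failure analyses for other quantum codes [9], [10] assume that the harmful subgraph is isolated from the rest of the decoder. For a typical error, one must instead control the messages coming from an arbitrary environment, over arbitrarily many iterations. We do this here.

### Main Results

We consider binary decoding with the flooded schedule and the same positive *a priori* value on all qubits, as in [1]. An unsatisfied check is **$r$-isolated** if every other unsatisfied check is at distance at least $r$ from it. Nothing is assumed about the distances among the other checks.

**Theorem 1 (MS Blindness at an Isolated Check).** *For any error syndrome on a toric code, MS is locally blind in the neighborhood of every 5-isolated check. The constant 5 cannot be replaced by 4, even for syndromes of weight 2.*

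The proof also gives the messages near the check explicitly. They are periodic, with period 6, from iteration 5 on.

**Theorem 2 (NMS Blindness).** *Let $c$ be an unsatisfied check of an error syndrome on a toric code. NMS with factor $\lambda\in(0,1]$ is locally blind in the neighborhood of $c$ in each of the following cases:*

- *(a) all unsatisfied checks are 5-isolated;*
- *(b) $c$ is 7-isolated;*
- *(c) $c$ is 5-isolated and $\lambda\le 2/3$.*

Case (a) is the conjecture of [1]. The next result concerns the *admissible* decoders defined in Section II-B. They include MS, NMS, offset MS, and BP with any positive *a priori* log-likelihood ratio.

**Theorem 3 (Confinement).** *For any syndrome, an admissible decoder never flips a qubit that has an endpoint at distance at least 4 from all unsatisfied checks. In particular, it never decodes a syndrome that has an 8-isolated check.*

Since these conditions are local, they are met by typical errors.

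**Theorem 4 (No Threshold).** *Let $r=5$ for MS, $r=7$ for NMS, and $r=8$ for any other admissible decoder. Consider the toric code of distance $d\ge 2r$ under i.i.d. errors of probability $p\in(0,1)$. The probability that the decoder's estimate matches the syndrome at some iteration is at most*
$$\exp\Big(-p^r(1-p)^{4r^2-r}\,\lfloor d/(2r)\rfloor^2\Big).$$

The absence of a threshold is well known empirically [4], [7]. We know of no earlier proof.

As in [1], the obstruction comes from the cycles of length 4 around plaquettes. The proofs in [1] modify minimal configurations on Wiberg's decoding trees [11], whereas we work directly with the messages. Our starting point is that the message update does not expand the supremum norm. For weighted MS, this type of estimate is due to Jian and Pfister [12], following Frey and Koetter [13], and it was used there to prove convergence; see also [14] for BP on cycle codes. We use it to show that a strongly negative message away from the syndrome would force another one four iterations earlier. All proofs are self-contained and use no computer verification.

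## II. Preliminaries

### A. The Decoding Problem

Checks are the vertices of the $d\times d$ periodic square lattice, qubits are its edges, and distances are graph distances. We lift the syndrome periodically to $\mathbb Z^2$. Since the update rules are local, the messages on $\mathbb Z^2$ are the lifts of those on the torus.

An error syndrome has even weight and the torus has diameter at most $d$. The existence of an $r$-isolated check $c$ therefore forces $d\ge r$. Each lift of $c$ is then $r$-isolated in $\mathbb Z^2$, both for $\mathbf s$ and for $\mathbf s^c$.

The arguments do not depend on the dimension. We therefore work in $\mathbb Z^D$, $D\ge2$, with an **arbitrary** set $S$ of unsatisfied vertices. The toric code is the case $D=2$. We use the following notation.

- $\sigma(u)=-1$ if $u\in S$, and $\sigma(u)=1$ otherwise.
- $\delta(u)$ is the distance from $u$ to $S$. The vertex $u$ is **deep** if $\delta(u)\ge2$, that is, if $u$ and all its neighbors are satisfied.
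- Two neighbors $f,g$ of a vertex $w$ are **perpendicular**, written $f\perp g$, if they lie along different axes from $w$. Then $w$, $f$, $f+g-w$, $g$ are the successive corners of a plaquette.

A neighbor $f$ of $w$ is perpendicular to every other neighbor except the opposite one. In particular, there are at least two choices of $g\perp f$.

### B. The MS, NMS and BP Decoders

We rescale the *a priori* value to 1. For a directed edge $u\to v$, let $m_t(u\to v)$ be the message sent by qubit $uv$ to check $v$ after $t$ iterations. We say that it *leaves* $u$ and *enters* $v$. The messages satisfy $m_0\equiv1$ and
$$m_{t+1}(u\to v)=1+\sigma(u)\,\Phi\big((m_t(w\to u))_{w\sim u,\ w\ne v}\big),\tag{1}$$
where the check rule $\Phi$ is a symmetric function. Its arguments are the **inputs** of $m_{t+1}(u\to v)$. The *a posteriori* value of qubit $uv$ is
$$\mathrm{app}(uv,t)=m_t(u\to v)+m_t(v\to u)-1.\tag{2}$$
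The estimate at iteration $t$ flips the qubits with negative *a posteriori* value. A syndrome is *decoded* if the estimate matches it at some iteration.

**Definition 1.** A decoder is **admissible** if its check rule satisfies

- (A1) $\Phi(\xi)\prod_j\xi_j\ge0$;
- (A2) $|\Phi(\xi)|\le\min_j|\xi_j|$;
- (A3) $|\Phi(\xi)-\Phi(\xi')|\le\max_j|\xi_j-\xi'_j|$.

Define the associative and commutative operation
$$\alpha\boxplus\beta=\operatorname{sgn}(\alpha\beta)\min(|\alpha|,|\beta|)=\max\big(\min(\alpha,\beta),\min(-\alpha,-\beta)\big).$$
The last expression shows that it is 1-Lipschitz in the supremum norm. For any real numbers $\xi_j$,
$$\boxplus_j\,\xi_j\ \ge\ \min_j\xi_j.\tag{3}$$
Indeed, equality holds if the minimum is nonnegative, and otherwise $|\boxplus_j\xi_j|\le|\min_j\xi_j|$.

NMS is the rule $\Phi=\lambda\,\boxplus_j\xi_j$, and MS is the case $\lambda=1$. Both are admissible. So is $h(\boxplus_j\xi_j)$ for any odd, nondecreasing, 1-Lipschitz function $h$, which covers offset MS.

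BP with *a priori* log-likelihood ratio $L>0$ is the rule
$$\Phi(\xi)=\frac2L\operatorname{artanh}\prod_j\tanh\frac{L\xi_j}2 .$$
Properties (A1) and (A2) are immediate. Up to rescaling by $L$, this rule iterates the binary operation $\ln\cosh\frac{\alpha+\beta}2-\ln\cosh\frac{\alpha-\beta}2$. The absolute values of its two partial derivatives sum to $\max\big(|\tanh\frac{\alpha+\beta}2|,|\tanh\frac{\alpha-\beta}2|\big)\le1$, which gives (A3).

### C. Elementary Properties of the Messages

**Lemma 1.** *For any admissible decoder, any directed edge $e$ and any $t\ge0$:*

- *(i) $|m_{t+1}(e)-m_t(e)|\le1$, and hence $|m_t(e)|\le t+1$.*
- *(ii) Every input of $m_{t+1}(e)$ has absolute value at least $|m_{t+1}(e)-1|$.*
- *(iii) If $e$ leaves a satisfied vertex and all inputs are at least $-\gamma$, with $\gamma\ge0$, then $m_{t+1}(e)\ge1-\gamma$.*
- *(iv) For MS, $m_t(e)$ is an integer with the parity of $t+1$.*

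*Proof.* Statement (i) holds for $t=0$ by (A2), and follows for all $t$ by induction using (A3). Statement (ii) is (A2). For (iii), if $\Phi<0$ then some input is negative by (A1) and (A2), so $|\Phi|\le\gamma$. Statement (iv) follows by induction, since for MS the value of $\Phi$ is one of the inputs up to sign. ∎

**Lemma 2 (Plaquette Lemma).** *Let $f\perp g$ be neighbors of $w$, and let $z=f+g-w$. If $m_t(f\to w)=-\theta$ with $\theta\ge3$, then $t\ge4$ and*
$$|m_{t-1}(z\to f)|\ge\theta+1,\qquad |m_{t-2}(g\to z)|\ge\theta,\qquad |m_{t-3}(w\to g)|\ge\theta-1.$$

*Proof.* We have $t\ge1$ because $m_0\equiv 1$. Lemma 1(ii) gives the first inequality, and Lemma 1(i) then gives $t\ge4$. Two more applications of Lemma 1(ii) give the other inequalities. ∎

## III. The Limited Scope of Message Passing

### A. Theorem 1: MS Blindness at an Isolated Check

We first bound from below the messages that an arbitrary syndrome can send into a satisfied region. We then show that messages obeying these bounds have no effect on an isolated check.

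#### 1) Screening

**Lemma 3 (Screening Lemma).** *For any admissible decoder and any $S$, every message entering a deep vertex is at least $-2$. Consequently, for $k\in\{2,3,4\}$, every message leaving a vertex $u$ with $\delta(u)\ge k$ is at least $k-3$.*

*Proof.* Let $u$ be deep and let $w$ be a neighbor of $u$, so that $w$ is satisfied. Call $(u,w,t)$ *bad* if the messages $m_t(v\to w)$, $v\neq u$, all have absolute value greater than 3 and their product is negative. If the triple is not bad, then $m_{t+1}(w\to u)\ge-2$ by (A1) and (A2). It therefore suffices to show that no triple is bad.

Suppose that $(u,w,t)$ is bad, with $t$ minimal among all bad triples. Write $I_v=m_t(v\to w)$. Choose $f\ne u$ with $I_f<-3$, taking $f\perp u$ if possible. By Lemma 2, $t\ge4$ and
$$|m_{t-3}(w\to g)|>2\qquad\text{for every }g\perp f.\tag{4}$$
Write $I'_v=m_{t-4}(v\to w)$. Applying Lemma 1(ii) to (4) for two different $g$ gives $|I'_v|>1$ for every neighbor $v$ of $w$, including $u$.

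We now determine the signs. For $v\ne u$ we have $|I_v|+|I'_v|>4$, so $I_v$ and $I'_v$ have the same sign by Lemma 1(i). By minimality of $t$, all messages entering $u$ up to time $t$ are at least $-2$. Lemma 1(iii) gives $I'_u\ge-1$, and hence $I'_u>1$. The product of all the $I'_v$ is therefore negative.

Let $g\perp f$ satisfy $I'_g>0$. The inputs of $m_{t-3}(w\to g)$ then have negative product, so this message is at most 1. By (4) it is less than $-2$, and Lemma 1(ii) gives
$$|I'_v|>3\qquad\text{for all }v\ne g.\tag{5}$$

If $f\perp u$, apply (5) with $g=u$. Otherwise $f$ is opposite to $u$ and is the only $v\ne u$ with $I_v<0$. In that case (5) applies to two different $g$. In both cases $(u,w,t-4)$ is bad, contradicting minimality.

The second statement follows by applying Lemma 1(iii) successively for $k=2,3,4$. ∎

For MS we can gain one more unit. This requires the following fact, proved in Appendix A.

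**Lemma 4 (No Fast Reversal).** *For MS and any $S$, the pair $(m_{t-4}(e),m_t(e))$ is never equal to $(2,-2)$ or to $(-1,3)$.*

**Lemma 5 (Sharp Screening Lemma).** *For MS and any $S$, every message entering a deep vertex is at least $-1$, and every message leaving a deep vertex is nonnegative.*

*Proof.* The second claim follows from the first by Lemma 1(iii). Suppose the first claim fails, and take $t$ minimal such that $m_{t+1}(w\to u)\le-2$ for some deep $u$ and some neighbor $w$. By Lemma 3 this message equals $-2$, so $t$ is even. Its inputs $I_v=m_t(v\to w)$, $v\ne u$, have absolute value at least 3 and negative product. By Lemma 2, $t\ge4$. Put $I'_v=m_{t-4}(v\to w)$; these are odd integers.

Consider the even integer $m_{t-3}(w\to u)$. It is at least $-1$ by minimality, at most 2 by Lemma 1(i), and different from 2 by Lemma 4. It is therefore 0, that is,
$$\boxplus_{v\ne u}\,I'_v=-1.\tag{6}$$

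Since $m_{t-3}(w\to u)=0$, Lemma 2 shows that no $v\perp u$ has $I_v\le-3$. The only negative input thus comes from the neighbor $f$ opposite to $u$. Every $g\perp f$ has $I_g\ge3$, so $I'_g\ge1$ by Lemmas 1(i) and 4. Then (6) gives $I'_f<0$. Moreover $I'_u\ge0$, by minimality and Lemma 1(iii).

It follows that $m_{t-3}(w\to g)\le1$ for every $g\perp f$. By Lemma 2 this message has absolute value at least 2, so it is at most $-2$. Applying Lemma 1(ii) for two different $g$ gives $|I'_v|\ge3$ for all $v$. This contradicts (6). ∎

#### 2) The Messages Around an Isolated Check

We now consider NMS with any $\lambda\in(0,1]$. Define four sequences by $a_0=b_0=y_0=x_0=1$ and
$$a_{t+1}=1-\lambda x_t,\qquad b_{t+1}=1+\lambda(a_t\boxplus y_t),\qquad y_{t+1}=1+\lambda b_t,\qquad x_{t+1}=1+\lambda y_t.\tag{7}$$
They will be the messages on the four successive edges of a plaquette, starting and ending at the isolated check.

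**Lemma 6.** *We have $y_t\ge|b_t|$ and $x_t\ge1$ for all $t\ge0$. For $t\ge2$, we have $|b_t|\le1+\lambda-\lambda^2$.*

*Proof.* The map (7) is $\lambda$-Lipschitz in the supremum norm and sends $(0,0,0,0)$ to $(1,1,1,1)$. Each sequence therefore changes by at most $\lambda^{t+1}$ between times $t$ and $t+1$. In particular $b_t\le1+\lambda+\dots+\lambda^t$, so
$$y_{t+1}-b_{t+1}\ \ge\ 1-(1-\lambda)b_t-\lambda^{t+1}\ \ge\ 0.$$
If $y_t\ge0$, then $b_{t+1}\ge1-\lambda y_t$. Since $y_{t+1}\ge y_t-1$, we get
$$y_{t+1}+b_{t+1}\ \ge\ (1-\lambda)y_t\ \ge\ 0.$$
By induction, $y_t\ge|b_t|$ for all $t$, and hence $x_t\ge1$.

Now let $t\ge1$. Then $a_t\le1-\lambda$, so $a_t\boxplus y_t\le\max(a_t,0)\le1-\lambda$ and $b_{t+1}\le1+\lambda-\lambda^2$. Finally,
$$-b_{t+1}\le y_{t+1}=1+\lambda b_t\le1+\lambda(b_{t+1}+1),$$
which gives $b_{t+1}\ge-1$. ∎

Let $c\in S$ be 5-isolated, and let $R_k$ be the set of vertices at distance exactly $k$ from $c$. Every edge joins two consecutive sets $R_k$. Call a vertex of $R_2$ *diagonal* if it has two neighbors in $R_1$.

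**Definition 2.** Property $\mathcal P_c(t)$ holds if, at time $t$:

1. all messages leaving $c$ equal $a_t$, and all messages entering $c$ equal $x_t$;
2. all messages from $R_1$ to $R_2$ equal $b_t$;
3. all messages leaving $R_2$ are at least $y_t$, with equality for those going from a diagonal vertex to $R_1$;
4. all messages leaving $R_3$ are at least $|b_t|$.

**Lemma 7.** *Property $\mathcal P_c(0)$ holds. Property $\mathcal P_c(t)$ implies $\mathcal P_c(t+1)$, provided that*
$$1+\lambda\,m_t(w\to u)\ge|b_{t+1}|\qquad\text{for all adjacent }w\in R_4,\ u\in R_3.\tag{8}$$
*Condition (8) always holds for $t=0$.*

*Proof.* At time 0 all messages equal 1, and $b_1=1+\lambda$. This gives the first and last claims. Now assume $\mathcal P_c(t)$ and (8), and consider the messages at time $t+1$.

*Messages leaving $c$.* All inputs equal $x_t>0$, so these messages equal $a_{t+1}$.

*Messages leaving $v\in R_1$.* The vertex $v$ receives at least $y_t\ge0$ from each neighbor in $R_2$, and exactly $y_t$ from its diagonal neighbors. It has at least two diagonal neighbors, so at least one of them supplies an input, whatever the destination. The inputs from $R_2$ thus combine under $\boxplus$ to $y_t$. Hence $v$ sends $x_{t+1}$ to $c$ and $b_{t+1}$ to $R_2$.

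*Messages leaving $R_2$.* All inputs are at least $b_t$, so by (3) these messages are at least $y_{t+1}$. For a message from a diagonal vertex to $R_1$, one input comes from $R_1$ and equals $b_t$, while the others are at least $|b_t|$. That message is exactly $y_{t+1}$.

*Messages leaving $R_3$.* By (3), it suffices that $1+\lambda\xi\ge|b_{t+1}|$ for every input $\xi$. For inputs from $R_4$ this is (8). Inputs from $R_2$ satisfy $\xi\ge y_t\ge b_t$, so $1+\lambda\xi\ge y_{t+1}\ge|b_{t+1}|$. ∎

#### 3) Proof of Theorem 1

Let $\lambda=1$ and let $c$ be 5-isolated. Every vertex of $R_3$ is deep, so the left side of (8) is nonnegative by Lemma 5. For $t\ge1$, the right side is at most 1 by Lemma 6. Both sides are integers with the parity of $t$, so (8) holds.

By Lemma 7, $\mathcal P_c(t)$ holds for all $t$. Every qubit $q$ of $c$ therefore has
$$\mathrm{app}(q,t)=a_t+x_t-1.\tag{9}$$
The same argument applies to $\mathbf s^c$ and gives the same values, which proves local blindness. The optimality of the constant 5 is proved in Appendix B. ∎

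For MS, the recursion (7) gives the following values. Columns 5 and 11 agree, so the sequences have period 6 from $t=5$ on.

| $t$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $a_t$ | 1 | 0 | −1 | −2 | −3 | −2 | −1 | 0 | −1 | −2 | −1 | −2 |
| $b_t$ | 1 | 2 | 1 | 0 | −1 | 0 | 1 | 0 | 1 | 0 | −1 | 0 |
| $y_t$ | 1 | 2 | 3 | 2 | 1 | 0 | 1 | 2 | 1 | 2 | 1 | 0 |
| $x_t$ | 1 | 2 | 3 | 4 | 3 | 2 | 1 | 2 | 3 | 2 | 3 | 2 |

### B. Theorem 2: NMS Blindness

In each of the three cases, $\mathbf s^c$ satisfies the same hypothesis as $\mathbf s$. By (9), it suffices to prove $\mathcal P_c(t)$ for all $t$.

*Proof of (a).* We prove two statements together by induction on $t$:

- $\mathcal P_c(t)$ holds for every $c\in S$;
- every message between two satisfied vertices is at least $b_t$ at time $t$.

Both hold for $t=0$. Assume that they hold at time $t$. Around any $c\in S$, the vertices of $R_3$ and $R_4$ are satisfied. The left side of (8) is thus at least $1+\lambda b_t=y_{t+1}\ge|b_{t+1}|$, and Lemma 7 gives $\mathcal P_c(t+1)$.

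Now let $u$ and $v$ be adjacent satisfied vertices. If $u$ is deep, all inputs of $m_{t+1}(u\to v)$ are at least $b_t$, so by (3) the message is at least $y_{t+1}\ge b_{t+1}$. Otherwise $u\in R_1$ and $v\in R_2$ around some $c\in S$, and the message equals $b_{t+1}$ by $\mathcal P_c(t+1)$. ∎

*Proof of (b) and (c).* In both cases, every message entering $R_4$ is at least $-1$:

- In case (b), the vertices of $R_3$ and $R_5$ are deep, so Lemma 3 applies.
- In case (c), induction in (1) gives $|m_t(e)|\le1/(1-\lambda)\le3$ for all $e$ and $t$. Every message is then at least $1-3\lambda\ge-1$.

The vertices of $R_4$ are satisfied, so by (3) all messages leaving them are at least $1-\lambda$. The left side of (8) is therefore at least $1+\lambda-\lambda^2$. By Lemma 6, (8) holds for all $t\ge1$, and Lemma 7 concludes the proof. ∎

**Corollary 1.** *Under the hypotheses for blindness in Theorem 1 or Theorem 2, the syndrome is never decoded.*

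*Proof.* By (9), the estimate flips either all or none of the $2D$ qubits of $c$. Its parity at $c$ is always even. ∎

### C. Theorem 3: Confinement

*Proof.* Let $uv$ be a qubit with $\delta(u)\ge4$. Then $\delta(v)\ge3$. Lemma 3 gives $m_t(u\to v)\ge1$ and $m_t(v\to u)\ge0$. By (2), $\mathrm{app}(uv,t)\ge0$, so the qubit is not flipped.

Now let $c$ be 8-isolated. Every $u\in R_4$ has $\delta(u)\ge4$, so no qubit between $R_3$ and $R_4$ is ever flipped. The ball of radius 3 around $c$ contains exactly one unsatisfied check. Summing the parity constraints over this ball shows that any error matching the syndrome contains an odd number of qubits between $R_3$ and $R_4$. The estimate therefore never matches the syndrome. ∎

### D. Open Questions about NMS and BP

For $2/3<\lambda<1$, we do not know whether the constant 7 in Theorem 2(b) can be lowered to 5. The proof of Lemma 5 relies on the messages being integers.

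For BP, the numerical results of [1] suggest failure whenever all unsatisfied checks are 5-isolated. Theorem 3 requires only one isolated check, but at distance 8, so it settles this question only in part. We do not address the asymptotic form of blindness for BP that is also suggested in [1].

## IV. Absence of a Threshold

*Proof of Theorem 4.* Here $D=2$. For a check $c$, let $Q_c$ be the set of qubits with an endpoint within distance $r-1$ of $c$. There are $4(2k+1)$ edges between $R_k$ and $R_{k+1}$, so for $d\ge2r$,
$$|Q_c|=\sum_{k=0}^{r-1}4(2k+1)=4r^2.$$

Let $A_c$ be the event that the error restricted to $Q_c$ is exactly the path of $r$ edges going right from $c$. Its probability is $\pi=p^r(1-p)^{4r^2-r}$. On this event $c$ is $r$-isolated, whatever the error is elsewhere. By Corollary 1 or Theorem 3, the syndrome is then never decoded.

Take the checks $c=(2ri,2rj)$ with $0\le i,j<\lfloor d/(2r)\rfloor$. They are pairwise at distance at least $2r$, so the sets $Q_c$ are disjoint and the events $A_c$ are independent. The decoder can succeed only if none of these events occurs. This has probability
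$$(1-\pi)^{\lfloor d/(2r)\rfloor^2}\le\exp\big(-\pi\lfloor d/(2r)\rfloor^2\big).\qquad∎$$

In particular, suppose a post-processing step is called whenever one of these decoders fails to match the syndrome. At any fixed $p$, it is called with probability tending to 1 exponentially fast in $d^2$, however many iterations are allowed.

## V. Conclusion

Blindness of MS on the toric code is a local property: one check at distance 5 from the rest of the syndrome is enough, and distance 4 is not. Blindness also holds for NMS, as conjectured in [1]. The underlying screening effect extends to BP and rules out a threshold for all three decoders.

The blindness and confinement proofs were given in $\mathbb Z^D$. They therefore also apply to the point-like syndromes of higher-dimensional toric codes of side length at least 8. They do rely on uniform priors, the flooded schedule and memoryless updates. It would be useful to know which departures from these assumptions let information travel an unbounded distance.

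## Appendix A. Proof of Lemma 4

Say that a directed edge $e$ **collapses** at time $t\ge4$ if, for some sign $\varepsilon\in\{\pm1\}$,
$$\varepsilon\,m_{t-4}(e)\ge2\qquad\text{and}\qquad\varepsilon\,m_t(e)=\varepsilon\,m_{t-4}(e)-4.$$
The pair $(2,-2)$ is a collapse. We will show that no edge ever collapses under MS.

**Claim 1.** *Let $t\ge4$ and $k\ge1$. Suppose that*
$$\varepsilon\,(m_{t-3}(w\to u)-1)=k\qquad\text{and}\qquad\varepsilon\,(m_{t+1}(w\to u)-1)=k-4.$$
*Then there are a neighbor $v\ne u$ of $w$ and a sign $\eta$ such that $\eta\,m_{t-4}(v\to w)=k$ and $\eta\,m_t(v\to w)=k-4$. If $k\ge2$, the edge $v\to w$ therefore collapses at time $t$.*

*Proof.* For $v\ne u$, let $\eta_v$ be the sign of $m_{t-4}(v\to w)$. The first hypothesis gives $\eta_v\,m_{t-4}(v\to w)\ge k$ and $\sigma(w)\prod_v\eta_v=\varepsilon$. The second then reads
$$\boxplus_{v\ne u}\ \eta_v\,m_t(v\to w)=k-4.$$
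By (3), some $v$ has $\eta_v\,m_t(v\to w)\le k-4$. By Lemma 1(i), both inequalities for this $v$ are equalities. ∎

**Claim 2.** *If $(m_{t-4}(e),m_t(e))=(-1,3)$, then some edge collapses at time $t-1$.*

*Proof.* We have $t\ge5$ because $m_0\equiv1$. Apply Claim 1 with $t-1$ in place of $t$, $\varepsilon=-1$ and $k=2$. ∎

Lemma 4 thus follows once collapses are excluded. Suppose that the earliest collapse occurs at time $t+1$, on the edge $w\to u$ and with sign $\varepsilon$. Since $|m_{t-3}(w\to u)|\ge2$, we have $t\ge4$. Write $I_v=m_t(v\to w)$ and $I'_v=m_{t-4}(v\to w)$. By Claim 2,
$$(I'_v,I_v)\ne(-1,3)\qquad\text{for all }v.\tag{10}$$

**Step 1: the form of the first collapse.** Claim 1 applies with $k=\varepsilon\,m_{t-3}(w\to u)-\varepsilon\ge1$. As there is no earlier collapse, $k=1$. Hence $\varepsilon=1$, $m_{t-3}(w\to u)=2$ and $m_{t+1}(w\to u)=-2$. By Claim 1 and (10), some $f\ne u$ has $(I'_f,I_f)=(1,-3)$.

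Choose $g\perp f$ with $g\ne u$, and let $z=f+g-w$. By Lemma 1(ii) and (iv),
$$|I_g|\ge3\qquad\text{and}\qquad I'_g\text{ is odd}.\tag{11}$$

**Step 2: going around the plaquette in one direction.** By Lemma 2, the messages $m_{t-3}(w\to g)$, $m_{t-2}(g\to z)$ and $m_{t-1}(z\to f)$ have absolute values at least 2, 3 and 4.

The first has the input $I'_f=1$, so it lies in $[0,2]$ and equals 2. The second then lies in $[-1,3]$ and equals 3. The third then lies in $[-2,4]$ and equals 4. Along the walk $f\to w\to g\to z\to f\to w$, the messages at times $t-4,\dots,t$ are thus $1,2,3,4,-3$.

For each corner $v$ of the plaquette, let $E_v(\tau)$ be $\sigma(v)$ times the $\boxplus$ of the messages entering $v$ from outside the plaquette at time $\tau$. For successive corners $v',v,v''$, in either direction,
$$m_{\tau+1}(v\to v'')=1+\big(E_v(\tau)\boxplus m_\tau(v'\to v)\big).$$
The values just found therefore imply
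$$E_w(t-4)\ge1,\qquad E_g(t-3)\ge2,\qquad E_z(t-2)\ge3,\qquad E_f(t-1)\le-4.$$
Each $E_v$ changes by at most 1 per iteration, by Lemma 1(i) and the Lipschitz property of $\boxplus$. Hence also
$$E_f(t-3)\le-2,\qquad E_g(t-1)\ge0.$$

**Step 3: going around in the other direction.** Put $X=m_{t-3}(w\to f)$, $Y=m_{t-2}(f\to z)$ and $Z=m_{t-1}(z\to g)$. Then
$$\begin{aligned}X&=1+\big(E_w(t-4)\boxplus I'_g\big), & Y&=1+\big(E_f(t-3)\boxplus X\big),\\ Z&=1+\big(E_z(t-2)\boxplus Y\big), & I_g&=1+\big(E_g(t-1)\boxplus Z\big).\end{aligned}$$

- If $I'_g\le-1$, we obtain successively $X\le0$, $Y\ge1$, $Z\ge2$ and $I_g\ge1$. By (11), $I_g\ge3$. Lemma 1(i) forces $(I'_g,I_g)=(-1,3)$, contradicting (10).
- If $I'_g\ge1$, we obtain successively $X\ge2$, $Y\le-1$, $Z\le0$ and $I_g\le1$. By (11), $I_g\le-3$, so Lemma 1(i) forces $I'_g=1$. But then $X=2$, $Y=-1$, $Z=0$ and $I_g=1$, contradicting (11).

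No edge collapses, and Lemma 4 follows. ∎

## Appendix B. Optimality of the Constant in Theorem 1

On a toric code of distance $d\ge9$, take the syndrome whose unsatisfied checks are $c=(0,0)$ and $c'=(3,1)$. Both are 4-isolated. Suppose that MS is locally blind at $c$. The point reflection exchanging $c$ and $c'$ shows that it is then locally blind at $c'$ too.

The messages leaving a check are determined by those entering it one iteration earlier. By (2) and induction, blindness therefore implies that the messages leaving $c$ or $c'$ equal $a_t$, and those entering equal $x_t$, for all $t$. We derive a contradiction at $t=8$. By Lemmas 5 and 1(iv), messages leaving deep vertices are at least 1 at even times.

- **Times 1 to 3.** At time 1 all messages are 0 or 2. Messages leaving satisfied vertices are then at least 1 at time 2, and messages leaving deep vertices are at least 2 at time 3.
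- **Time 4.** Let $v$ be a neighbor of $c$ or $c'$. Its other three neighbors are deep. Since $a_3=-2$, the vertex $v$ sends $-1$ to each of them.
- **Time 5.** The message $(1,1)\to(1,0)$ has inputs $-1$ from $(0,1)$ and $(2,1)$, and an input at least 1 from the deep vertex $(1,2)$. The message $(2,0)\to(1,0)$ has inputs $-1$ from $(3,0)$ and $(2,1)$, and an input at least 1 from the deep vertex $(2,-1)$. Both messages equal 2.
- **Time 6.** Since $a_5=-2$, the message $(1,0)\to(1,-1)$ equals $1+\big((-2)\boxplus2\boxplus2\big)=-1$.
- **Time 7.** The vertices $(2,-1)$ and $(1,-2)$ are deep, so the message $(1,-1)\to(0,-1)$ equals 0.
- **Time 8.** The message $(0,-1)\to c$ has a zero input, so it equals 1.

But $x_8=3$. Hence MS is not locally blind in the neighborhood of $c$. ∎
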